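# Two Photon Couplings of Hybrid Mesons in the Heavy Quark Limit of QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coupling of a negative parity heavy hybrid to two photons of arbitrary virtualities is derived from QCD, at lowest order in $\alpha_s$ and through order $1/m^2$, without vector meson dominance or a pair creation model. The direct gluonic coupling vanishes for real photons, and for $J^{PC}=2^{-+}$ it vanishes at all virtualities. The exotic $1^{-+}$ has a single dipole form factor, normalized by adiabatic potentials that are calculable on the lattice. Contrary to the flux–tube prediction, it couples to two transverse photons and is produced at equal virtualities. The latter also holds for light quarks at large virtuality. The matrix element that normalizes the exotic also induces a real photon width for the $0^{-+}$ hybrid, equal to $9e_Q^2$ times the $e^+e^-$ width of its $1^{--}$ partner.

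---

High luminosity $e^+e^-$ colliders make it possible to study weakly coupled resonances in two photon collisions, with one or both photons off shell. To use these reactions in the search for hybrid mesons, one must know how photons couple to a state whose gluon field is excited.

Page [1] estimated the coupling by letting the hybrid decay into two vector mesons in the flux–tube model and converting these into photons. He found that unmixed hybrids have no two photon width, that their production vanishes at equal virtualities, and that it is otherwise at most $0.03-3$ eV in strength. In that model the $0^{-+}$ hybrid never couples, and the $1^{-+}$ needs a longitudinal photon.

The closest results in QCD are of two kinds. Anikin et al. [2] obtained $\gamma^*\gamma\to1^{-+}$ for light quarks, with one real and one deeply virtual photon, in terms of model distribution amplitudes and neglecting the meson mass. For conventional quarkonium, two photon decay is understood in non–relativistic QCD (NRQCD) [3,4], and Brambilla, Mereghetti and Vairo [5] have matched the $J=0$ chromomagnetic operator for real photons. Separately, the adiabatic theory of heavy hybrids [7] now includes their mixing with quarkonium [8], and the mixing potentials have been computed on the lattice [9,10].

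Here we derive the coefficients of the $J=0,1,2$ chromomagnetic operators for arbitrary virtualities, and express their hybrid matrix elements through the mixing potentials. We know of no earlier calculation of these coefficients beyond the case in ref. [5], nor of the resulting hybrid form factors. An expansion in covariant derivatives of the kind we use was applied to conventional quarkonium in ref. [6].

Section 1 states the amplitude, which is derived in Appendix A, and section 2 checks it. Section 3 evaluates the hybrid matrix elements. Section 4 gives form factors and widths, and section 5 their experimental consequences. The numerical values are order of magnitude estimates, and none of the derivations depends on them.

## 1 General Structure of the Amplitude

Let $H$ be a state with $C=+$ and $P=-$, at rest with momentum $P=(M,\mathbf 0)$ and normalized non–relativistically. Its heavy quark has field $\Psi$, mass $m$ and charge $e_Q$. The photons have momenta $q_1,q_2$ and virtualities $Q_i^2=-q_i^2$. Write $q=(q_1-q_2)/2=(\omega,\mathbf q)$ and $\kappa=|\mathbf q|$, so that

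$$
\Delta\equiv m^2+\kappa^2-\omega^2=m^2+\frac{M^2}{4}+\frac{Q_1^2+Q_2^2}{2},\qquad \omega=\frac{Q_2^2-Q_1^2}{2M}. \tag{1}
$$

The quark between the two currents is off shell by $\Delta\gtrsim 2m^2$, even for real photons. At lowest order in $\alpha_s(m)$ it propagates in the soft gluon field of the hadron, which we do not treat perturbatively. Photons attached to light quarks first enter at order $\alpha_s$.

Define the covariant relative momentum $k^\mu=iD^\mu-P^\mu/2$. Its spatial components obey $[k^i,k^j]=i\epsilon^{ijl}B^l$, where $\mathbf B$ is the chromomagnetic field with the coupling absorbed. Emission of photon 1 shifts $iD$ to $iD-q_1=k-q$. The crossed graph gives an equal contribution by charge conjugation. Hence

$$
\begin{aligned}
T^{\mu\nu}&\equiv i\int d^4x\,e^{iq_1x}\langle0|T\,J^\mu(x)J^\nu(0)|H\rangle\\
&=-8\pi\alpha e_Q^2\,\langle0|\bar\Psi\gamma^\nu\frac{1}{\not\!k-\not\!q-m}\gamma^\mu\Psi|H\rangle\equiv\frac{8\pi\alpha e_Q^2}{\Delta}F^{\mu\nu}.
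\end{aligned}\tag{2}
$$

For spacelike or real photons and $M=2m$ one has $|\omega|\le\kappa\le\Delta/M$. Expanding Eq. 2 in $k$ is therefore an expansion in $k/m$, uniformly in the virtualities.

Let $\psi$ and $\chi^\dagger$ be the NRQCD fields that annihilate the quark and the antiquark, and write $\langle O\rangle=\langle0|\chi^\dagger O\psi|H\rangle$. Through dimension five the matrix elements with $C=+$, $P=-$ are

$$
\mathcal S=\langle1\rangle,\qquad \mathcal D^{ij}=\tfrac12\langle\{k^i,k^j\}\rangle,\qquad \mathcal B^{ij}=\langle\sigma^iB^j\rangle . \tag{3}
$$

We denote the traces by $\mathcal D$ and $\mathcal B$, and define $\mathbf W=\frac{i}{2m}\langle\boldsymbol\sigma\times\mathbf B\rangle$. The first two operators in Eq. 3 annihilate a spin singlet pair. The lightest $(0,1,2)^{-+}$ hybrids have quark spin 1, so only $\mathcal B^{ij}$ annihilates them without a prior spin flip. We call its contribution the *direct* coupling.

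Appendix A shows that, up to operators of dimension six,

$$
F^{ij}=-i\epsilon^{ijl}q^l\,\mathcal A+\frac2\Delta\Big[(m+\omega)\,q^iW^j-(m-\omega)\,W^iq^j-2\omega\,\delta^{ij}\,\mathbf q\cdot\mathbf W\Big], \tag{4}
$$

$$
\mathcal A=\mathcal S-\frac{\mathcal D-\mathcal B}{2m^2}-\frac{\mathcal D+\mathcal B}{\Delta}+\frac{4\,q^iq^j\mathcal D^{ij}}{\Delta^2}. \tag{5}
$$

To this accuracy $M$ may be set to $2m$, except in the factor $\mathbf q/\Delta$ multiplying $\mathcal S$. Eqs. 4 and 5 are our main result. They treat the three parts of $\mathcal B^{ij}$ differently:

- The $J=2$ part is absent at all virtualities.
- The $J=0$ part has coefficient $1/2m^2-1/\Delta=(Q_1^2+Q_2^2)/4m^2\Delta$, which vanishes for real photons but not for spacelike ones.
- The $J=1$ part, $\mathbf W$, gives the entire exotic amplitude.

The absence of a direct coupling to real photons, found in a model in ref. [1], is thus a property of QCD at this order. Its extension to $Q_1=Q_2\ne0$ is not.

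For positive parity hybrids such as $1^{++}$, the lowest operator is $\chi^\dagger\sigma^ik^j\psi$. Their leading form factors therefore have the known shapes of the $\chi_J$ states [15], and we do not discuss them further.

## 2 Checks on the Amplitude

**Current Conservation**

The time components are calculated independently in Appendix A:

$$
F^{0j}=\frac2\Delta\left[\kappa^2W^j-q^j\,\mathbf q\cdot\mathbf W\right],\qquad F^{00}=0. \tag{6}
$$

Eq. 4 gives $q^iF^{ij}=(m+\omega)F^{0j}$, which is the condition $q_{1\mu}F^{\mu j}=0$. This tests the relative coefficients of the exotic terms. It also tests the cancellation of the $J=2$ term, since a remainder $\epsilon^{ijn}\mathcal B^{nl}q^l$ with $\mathcal B^{nl}$ symmetric and traceless would violate the condition.

**Bose Symmetry and Yang's Theorem**

Eq. 4 is invariant under $i\leftrightarrow j$, $\mathbf q\to-\mathbf q$, $\omega\to-\omega$. For real photons $\omega=0$ and both polarizations are orthogonal to $\mathbf q$, so the $J=1$ amplitude vanishes.

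**Conventional Mesons**

For a free pair with relative momentum $\mathbf p$ and real photons along $z$, Eq. 5 gives $\mathcal A\propto1-\mathbf p^2/m^2+p_z^2/m^2$. The factor $\kappa/\Delta$ is stationary at $M=2m$ and adds no correction. This agrees with the expansion of Eq. 4.4 of ref. [4]. In particular it reproduces the relative correction $-\frac43\mathbf p^2/m^2$ to the $^1S_0$ width.

## 3 Hybrid Matrix Elements

We use the adiabatic theory of refs. [7,8] at leading order, neglecting open flavour channels. The static states are $|\Sigma_g^+\rangle$ for quarkonium and a triplet $|n\rangle$, $n=1,2,3$, spanning $\Pi_u$ and $\Sigma_u^-$. As $r\to0$ the triplet becomes the lightest $1^{+-}$ gluelump. The field at the quark has matrix elements

$$
b^{in}(\mathbf r)=\langle\Sigma_g^+|B^i|n\rangle=b_\Pi(r)(\delta^{in}-\hat r^i\hat r^n)+b_\Sigma(r)\,\hat r^i\hat r^n . \tag{7}
$$

Up to a phase, $b_{\Pi,\Sigma}=2mV^{\rm mix}_{\Pi,\Sigma}/c_F$ in the notation of ref. [9], where $c_F=1+O(\alpha_s)$. Rotational symmetry gives $b_\Pi(0)=b_\Sigma(0)\equiv b_0$. This constant is the overlap of the gluelump with $\mathbf B$, its standard interpolating operator. We assume, as is usual, that $b_0\neq0$.

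The spin triplet members of the lightest multiplet have wave functions

$$
H^n_s(\mathbf r)=\frac1{\sqrt{4\pi}}\Big[h_\Pi(r)(\delta^{nl}-\hat r^n\hat r^l)+h_\Sigma(r)\,\hat r^n\hat r^l\Big]t^{sl}, \tag{8}
$$

where $s$ is the quark spin index and $\frac13\int r^2dr\,(2h_\Pi^2+h_\Sigma^2)=1$. The tensor $t^{sl}$ has unit norm. It equals $\delta^{sl}/\sqrt3$ for $0^{-+}$ and $\epsilon^{slp}e^p/\sqrt2$ for $1^{-+}$ with polarization $\mathbf e$, and it is symmetric and traceless for $2^{-+}$. The spin singlet $1^{--}$ wave function $H_0^n$ follows by replacing $t^{sl}$ with $e^l$.

The single channel wave function of ref. [1] vanishes at the origin as $r^{0.62}$. Coupling $\Pi_u$ to $\Sigma_u^-$ allows an S–wave component [7], and Appendix B proves that in the lowest state

$$
h_\Pi(0)=h_\Sigma(0)\equiv R_H\neq0 . \tag{9}
$$

Angular momentum about the $Q\bar Q$ axis is then no obstacle to annihilation. At $r=0$ there is no axis, and the gluelump spin simply adds to the quark spin.

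A colour singlet pair at one point is not a colour source, so its static ground state is the vacuum. The bra $\langle0|\chi^\dagger\psi$ therefore projects on $\Sigma_g^+$ at $r=0$, with a spin and colour factor $\sqrt6$ [11]. The operator $\chi^\dagger\sigma^iB^j\psi$ applies $B^j$ and then makes the same projection on quark spin $i$. Thus

$$
\mathcal B^{ij}=\sqrt6\,b^{jn}(0)H_i^n(0)=\sqrt{\frac3{2\pi}}\;b_0R_H\,t^{ij}. \tag{10}
$$

Direct annihilation is normalized by the short distance limit of the mixing potential. This holds even for the exotic state, which cannot mix with quarkonium.

The matrix element in Eq. 7 also induces $\Sigma_g^+$ components in the non–exotic hybrids. Calling these $\Phi_0$ (spin singlet) and $\Phi_s$ (spin triplet), the equations of refs. [8,9] read, in our phase convention,

$$
(h-E)\Phi_0=\frac{c_F}m\,b^{sn}H_s^n,\qquad (h-E)\Phi_s=\frac{c_F}m\,b^{sn}H_0^n, \tag{11}
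$$

where $h=-\nabla^2/m+V_{\Sigma_g^+}$ and $E=M-2m$. We solve them to first order. This requires the mixing and hyperfine energies, both $O(1/m)$, to be small compared with the distance to the nearest quarkonium level.

The S–wave part of $b^{sn}H^n_s$ is $\rho(r)\,t^{ss}/\sqrt{4\pi}$, and that of $b^{sn}H_0^n$ is $\rho(r)\,e^s/\sqrt{4\pi}$, with

$$
\rho=\tfrac13\left(2b_\Pi h_\Pi+b_\Sigma h_\Sigma\right).
$$

Let $u(r)$ solve $-u''/m+(V_{\Sigma_g^+}-E)u=0$, decay at infinity, and satisfy $u(0)=1$. Multiply the reduced radial form of Eq. 11 by $u$ and integrate by parts twice. Only the boundary term at the origin remains. The induced radial functions there are

$$
R_{0^{-+}}(0)=\sqrt3\,c_FI,\qquad R_{1^{--}}(0)=c_FI,\qquad I=\int_0^\infty dr\,r\,u(r)\rho(r). \tag{12}
$$

The spin factor $\sqrt3$ is familiar from studies of the hybrid content of quarkonium [12].

### 3.1 Parameters

Lattice values of $b(r)$ at $r\ll0.3$ fm are not yet available [10], so we can only estimate $b_0$. The hybrid probability $\mathcal P$ in the $\eta_c$ is about 6% in lattice NRQCD [12,13], and about 10% in a preliminary adiabatic calculation [10]. First order perturbation theory and completeness give

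$$
\mathcal P\le\frac{c_F^2\,\langle 2b_\Pi^2+b_\Sigma^2\rangle_{\eta_c}}{m^2\delta^2},
$$

where $\delta$ is the gap to the lightest hybrid. For $m=1.5$ GeV, $\delta=1.2$ GeV and $c_F=1$, the root mean square of $b$ in the $\eta_c$ is at least $0.25-0.33$ GeV$^2$. We take $b_0=0.3$ GeV$^2$.

For $R_H$ we use a Gaussian with root mean square separation $0.7-1.0$ fm, which gives $R_H^2$ between $0.03$ and $0.09$ GeV$^3$.

## 4 Form Factors and Widths

### 4.1 The Exotic Hybrid

Write $\mathbf W=w\,\mathbf e$. Eq. 10 gives $|w|^2=3b_0^2R_H^2/4\pi m^2$. By current conservation, a longitudinal polarization for photon $i$ can be replaced by a spatial vector along $\mathbf q$ of magnitude $Q_i/|q_i^0|$. Up to phases, Eq. 4 then gives all four independent amplitudes for transverse (T) and longitudinal (L) photons:

$$
\begin{gathered}
T_{TT}=\frac{Q_1^2-Q_2^2}{M}\,G,\qquad T_{LT}=Q_1G,\qquad T_{TL}=Q_2G,\qquad T_{LL}=0,\\
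G=\frac{64\pi\alpha e_Q^2\,\kappa\,w}{(M^2+Q_1^2+Q_2^2)^2}.
\end{gathered}\tag{13}
$$

Their ratios and their dependence on the virtualities contain no free parameter. By Eq. 9, $T_{LT}$ is non–zero at $Q_1=Q_2\neq0$. For one real photon, $T_{TT}$ dominates when $Q_1>M$ and tends to a constant, which is the leading twist scaling of ref. [2].

The equivalent two photon width, defined in Appendix C, is

$$
\tilde\Gamma(1^{-+})=\frac{8\pi\alpha^2e_Q^4|w|^2}{3m^4}=\frac{2\alpha^2e_Q^4\,b_0^2R_H^2}{m^6}. \tag{14}
$$

### 4.2 The Non–Exotic Hybrids

For $0^{-+}$ the leading term in Eq. 5 is $\mathcal S=\sqrt{3/2\pi}\,R_{0^{-+}}(0)$. Eq. 12 and Appendix C give

$$
\Gamma(0^{-+}\to\gamma\gamma)=\frac{9\alpha^2e_Q^4c_F^2I^2}{m^2}=9e_Q^2\;\Gamma(1^{--}\to e^+e^-). \tag{15}
$$

The ratio is 4 for charm and 1 for bottom, whatever the potentials. It is three times the corresponding ratio for $^1S_0$ and $^3S_1$ quarkonium. Hard radiative corrections cancel in this factor of three, because the same operators annihilate both pairs of states.

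The width can vanish only by accident. In terms of the S–wave quarkonium levels $E_N$ and radial functions $R_N$,

$$
I=\frac1m\sum_N\frac{R_N(0)}{E_N-E}\int_0^\infty r^2dr\,R_N\,\rho . \tag{16}
$$

Every $R_N(0)$ is non–zero. The overlaps cannot all vanish, since $\rho(0)=b_0R_H\ne0$. At fixed $\rho$, $I$ is therefore a non–zero meromorphic function of $E$, and it vanishes only at isolated values of the gap between the hybrid and quarkonium potentials.

Even at such a value the state couples to photons. The equations of motion give $\mathcal D=mE\mathcal S+\mathcal B$ (Eq. A4). If $\mathcal S=0$, then $\mathcal D^{ij}=\delta^{ij}\mathcal B/3$, and for real photons $\mathcal A=-2\mathcal B/3m^2$. This is non–zero by Eq. 10. If instead $\mathcal S\ne0$, then $\mathcal A\to\mathcal S(1-E/2m)\neq0$ as $Q_1=Q_2\to\infty$. The $0^{-+}$ amplitude cannot vanish identically.

For $2^{-+}$ only the traceless part of $\mathcal D^{ij}$ contributes, giving $\mathcal A=4\kappa^2\mathcal D^{zz}/\Delta^2$ with $z$ along $\mathbf q$. The state couples only with helicity zero, to two transverse photons, with the form factor of a $^1D_2$ meson. We do not predict its width. Since its direct coupling cancels, radiative and dimension six terms may compete with the D–wave admixture.

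### 4.3 Light Quarks

One consequence of Eq. 13 does not need a heavy quark. At $Q_1=Q_2=Q\to\infty$, Eq. 2 is a short distance expansion for any quark mass. The leading operator that can annihilate a $1^{-+}$ state is the quark energy–momentum tensor.

For each flavour $f$ define $W_f^j=\langle0|\bar\Psi_f\gamma^0k^j\Psi_f|H\rangle=w_fe^j$. For transverse $j$, the terms of Eq. A2 linear in $k$ give $F^{0j}=2W^j_f$, on using Eq. A8. A longitudinal polarization can also be replaced by a purely timelike vector of magnitude $Q/\kappa\to1$. Hence

$$
|T_{LT}|\to\frac{16\pi\alpha}{Q^2}\,\Big|\sum_fe_f^2\,w_f\Big|, \tag{17}
$$

up to $O(\alpha_s)$ and power corrections, with $w_f$ renormalized at the scale $Q$.

By Eq. A8, $MW_f^j$ is, up to a phase, the matrix element of the standard hybrid current $g\bar\Psi_f\gamma_\mu G^{\mu j}\Psi_f$. The same link normalizes the distribution amplitude of ref. [2]. For the neutral isovector $w_u=-w_d$, and the sum in Eq. 17 is $w_u/3$. Any $\pi_1^0$ that couples to this current is therefore produced at equal virtualities.

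## 5 Phenomenology and Conclusions

Table 1 compares the direct couplings with those of unmixed hybrids in ref. [1].

**Table 1.** Direct two photon couplings. The last column holds at the order of Eq. 4.

| Amplitude | Ref. [1] | Heavy quark QCD |
|---|---|---|
| $(0,1,2)^{-+}$, real photons | 0 | 0 |
| $0^{-+}$, virtual photons | 0 | $\propto\kappa\,(Q_1^2+Q_2^2)/\Delta^2$ |
| $1^{-+}$, TT | 0 | $\propto\kappa\,(Q_1^2-Q_2^2)/\Delta^2$ |
| $1^{-+}$, LT | 0 if $Q_1=Q_2$ | $\propto\kappa\,Q_1/\Delta^2$ |
| $1^{-+}$, LL | allowed if $Q_1\ne Q_2$ | 0 |
| $2^{-+}$, virtual photons | allowed if $Q_1\neq Q_2$ | 0 |

Vanishing production at equal virtualities, proposed in ref. [1] as the main signature, should not be used to identify a hybrid. Polarization provides a replacement. Among the negative parity states of Eq. 4, only the exotic couples to a longitudinal photon, and only the exotic couples to two photons with parallel linear polarizations.

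Eq. 13 can be continued to $Q_1^2=-s$ and $Q_2=0$, provided $s-M^2$ is large compared with the squared soft momenta. This gives (Appendix C)

$$
\sigma(e^+e^-\to\gamma\,1^{-+})=\frac{8\pi\alpha M\tilde\Gamma}{s^2}\,\frac{s+M^2}{s-M^2},\qquad
\frac{d\sigma}{d\cos\theta}\propto1+\cos^2\theta+\frac{2M^2}{s}\sin^2\theta . \tag{18}
$$

For charm, the parameters of section 3.1 give $\tilde\Gamma(1^{-+})\sim5-15$ eV. With $M=4.2$ GeV this corresponds to $0.2-0.5$ fb at $\sqrt s=10.58$ GeV.

Replacing every denominator in Eq. 16 by $-\delta$ gives the rough values $\Gamma(0^{-+}\to\gamma\gamma)\sim35-100$ eV and $\Gamma(1^{--}\to e^+e^-)\sim10-25$ eV. The latter is compatible with a tentative quenched lattice limit of a few tens of eV [16]. For comparison, ref. [1] has zero width for the unmixed state and $c\bar c$ production strengths of at most 0.1 eV.

These values indicate only the scale. The expansion converges slowly for charm: replacing $m$ by $M/2$ in Eq. 14 lowers $\tilde\Gamma$ by a factor of 7.5. A nearby charmonium level or open charm threshold can also modify Eq. 15. A firm normalization of the leading term needs the mixing potential at short distance, which is within the programme of ref. [10].

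In summary, heavy quark QCD fixes the full dependence of the exotic amplitude on both photon virtualities and polarizations, and ties its size to hybrid–quarkonium mixing. It also predicts that a vector hybrid seen in $e^+e^-$ annihilation has a pseudoscalar partner in untagged two photon collisions, with the width given by Eq. 15.

## A Appendix: Derivation of the Amplitude

Write $[\![Y]\!]=\langle0|\bar\Psi Y\Psi|H\rangle$, with every $k$ acting to the right. The Dirac equations for $\Psi$ and $\bar\Psi$, together with translation invariance, give for any $Y$

$$
[\![Y(\not\!k+\tfrac12\!\not\!P-m)]\!]=0=[\![(\not\!k-\tfrac12\!\not\!P-m)Y]\!]. \tag{A1}
$$

Charge conjugation reverses the order of all factors in $Y$ and sends $\gamma^\mu\to-\gamma^\mu$, $k\to-k$. It maps the crossed graph onto the direct one. For symmetrized products of $k$ and $C=+$, it allows only an even number of $k$'s in scalar and axial bilinears, and only an odd number in vector and tensor bilinears.

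**The propagator.** Put $\not\!k^{\,2}=k^2+X$, where $X=\boldsymbol\Sigma\cdot\mathbf B$ plus a chromoelectric term. At dimension five the chromoelectric term gives only positive parity operators, so we drop it. Since $(\not\!k-\not\!q)^2-m^2=-(\Delta+2k\cdot q-k^2-X)$, we have $F^{\mu\nu}=[\![\gamma^\nu N\gamma^\mu]\!]$ with

$$
N=(m-\not\!q)\Big[1-\frac{2k\cdot q}\Delta+\frac{k^2}\Delta+\frac{4(k\cdot q)^2}{\Delta^2}\Big]+\not\!k-\frac{\{\not\!k,k\cdot q\}}\Delta+\frac{\{m-\not\!q,X\}}{2\Delta}+O(k^3). \tag{A2}
$$

**Two component reduction.** Use the Dirac representation, and let $K=\boldsymbol\sigma\cdot\mathbf k$, so that $K^2=\mathbf k^2-\boldsymbol\sigma\cdot\mathbf B$. Solving Eq. A1 for the small components, with the usual Foldy–Wouthuysen normalization of the large ones, gives

$$
\Psi=\begin{pmatrix}(1-K^2/8m^2)\,\psi\\ K\psi/2m\end{pmatrix},\qquad
\Psi^\dagger=\Big(-\chi^\dagger K/2m,\;\;\chi^\dagger(1-K^2/8m^2)\Big).
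$$

The omitted terms do not contribute to negative parity operators below dimension six. If $\gamma^0Y$ has $2\times2$ blocks $y_{ab}$, then

$$
[\![Y]\!]=\Big\langle y_{21}-\frac{\{K^2,y_{21}\}}{8m^2}+\frac{y_{22}K-Ky_{11}}{2m}-\frac{Ky_{12}K}{4m^2}\Big\rangle . \tag{A3}
$$

The remaining equations of motion are $k^0\psi=(K^2/2m-E/2)\psi$ and $\chi^\dagger k^0=\chi^\dagger(E/2-K^2/2m)$. Their sum and difference give

$$
\langle\sigma^jk^0\rangle=\frac{\langle[\sigma^j,K^2]\rangle}{4m}=W^j,\qquad mE\,\mathcal S=\mathcal D-\mathcal B . \tag{A4}
$$

The second relation is that of Gremm and Kapustin [14], with the chromomagnetic term kept. The same equations reduce $\langle(k^0)^2\rangle$, and $E$ times a dimension five operator, to operators of higher dimension.

Eqs. A3 and A4 now yield

$$
\begin{aligned}
&[\![\gamma^0\gamma_5]\!]=\mathcal S-\frac{\mathcal D-\mathcal B}{2m^2},\qquad [\![\gamma^0\gamma_5\{k^i,k^j\}]\!]=2\mathcal D^{ij},\\
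&[\![\gamma^0k^j]\!]=\frac{\langle[k^j,K]\rangle}{2m}=W^j,\qquad [\![\gamma^jk^0]\!]=-[\![\gamma^0\gamma^jk^0]\!]=W^j,\\
&[\![\Sigma^nk^l]\!]=-\frac{\langle\{\sigma^nk^l,K\}\rangle}{2m}=-\frac{2\mathcal D^{nl}-\delta^{nl}\mathcal B+\mathcal B^{ln}}{2m}.
\end{aligned}\tag{A5}
$$

Apart from the term in $X$, every other $C=+$ bilinear arising from Eq. A2 has positive parity or reduces to dimension six or more.

**Spatial components.** There are four contributions.

1. The axial term $F_A$ comes from the terms of $N$ with one $\gamma$ matrix and an even number of $k$'s. The antisymmetric part of $\gamma^j\gamma^l\gamma^i$ is $-i\epsilon^{ijl}\gamma^0\gamma_5$.
2. The vector term is $F_V^{\mu\nu}=[\![\gamma^\mu a^\nu+\gamma^\nu a^\mu-g^{\mu\nu}\!\not\!a]\!]$, with $a=k+2q\,(k\cdot q)/\Delta$.
3. The tensor term $F_T$ comes from $-2m\,k\cdot q/\Delta$, with $\gamma^j\gamma^i=-\delta^{ij}+i\epsilon^{ijn}\Sigma^n$.
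4. The term $F_X$ has $\gamma^0Y=\alpha^\nu[(m\gamma^0-\omega)\boldsymbol\Sigma\cdot\mathbf B-\gamma_5\,\mathbf q\cdot\mathbf B]\alpha^\mu/\Delta$, where $\alpha^\mu=\gamma^0\gamma^\mu$. Only the block $y_{21}$ is needed, and $\langle\mathbf B\rangle=0$ by charge conjugation.

The results are

$$
\begin{aligned}
F_A^{ij}&=-i\epsilon^{ijl}\Big[q^l\Big(\mathcal S-\frac{\mathcal D-\mathcal B}{2m^2}-\frac{\mathcal D}\Delta+\frac{4q^nq^p\mathcal D^{np}}{\Delta^2}\Big)-\frac{2\mathcal D^{ln}q^n}\Delta\Big],\\
F_V^{ij}&=\frac{2\omega}\Delta\left[q^iW^j+W^iq^j-2\delta^{ij}\,\mathbf q\cdot\mathbf W\right],\\
F_T^{ij}&=-\frac i\Delta\,\epsilon^{ijn}\left[2\mathcal D^{nl}q^l-q^n\mathcal B+q^l\mathcal B^{ln}\right],\\
F_X^{ij}&=\frac i\Delta\,\epsilon^{ijn}\,\mathcal B^{nl}q^l .
\end{aligned}\tag{A6}
$$

The terms in $\mathcal D^{nl}q^l$ cancel between $F_A$ and $F_T$. The last term of $F_T$ combines with $F_X$ through $\mathcal B^{ln}-\mathcal B^{nl}=-2im\,\epsilon^{lnp}W^p$, giving $\frac{2m}\Delta(q^iW^j-W^iq^j)$. The sum is Eqs. 4 and 5.

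**Time components.** There is no axial contribution, and the other three are

$$
\begin{gathered}
F_V^{0j}=\frac2\Delta\left[(\Delta+\omega^2)W^j-q^j\,\mathbf q\cdot\mathbf W\right],\\
F_T^{0j}=-\frac{2m\omega}\Delta W^j,\qquad F_X^{0j}=-\frac{2m(m-\omega)}\Delta W^j .
\end{gathered}\tag{A7}
$$

Since $\Delta+\omega^2-m^2=\kappa^2$, they add up to Eq. 6. Each contribution to $F^{00}$ vanishes separately.

**Two identities for any quark mass.** Subtracting the two equations in Eq. A1 gives $[\![\,[Y,\not\!k]+\frac12\{Y,\not\!P\}]\!]=0$. Take $Y=\gamma^0\gamma^j$, which anticommutes with $\not\!P=M\gamma^0$, and then $Y=k^j$. This gives

$$
[\![\gamma^jk^0]\!]=[\![\gamma^0k^j]\!],\qquad M[\![\gamma^0k^j]\!]=[\![\gamma_\mu[k^\mu,k^j]\,]\!] . \tag{A8}
$$

These are the identities used in section 4.3. In the heavy quark limit they confirm the entries for $[\![\gamma^0k^j]\!]$ and $[\![\gamma^jk^0]\!]$ in Eq. A5.

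## B Appendix: Why the Hybrid Wave Function Does Not Vanish at the Origin

Assume that the static potentials $V_\Pi$ and $V_\Sigma$ are continuous for $r>0$, are $O(1/r)$ at the origin, and confine. A lowest state of the form of Eq. 8 then exists and is continuous. Continuity at the origin requires $h_\Pi(0)=h_\Sigma(0)$.

The bracket in Eq. 8 is the sum of an S–wave $R\,\delta^{nl}$, with $R=(2h_\Pi+h_\Sigma)/3$, and a D–wave $(h_\Sigma-h_\Pi)(\hat r^n\hat r^l-\delta^{nl}/3)$. The energy is therefore

$$
\frac13\int_0^\infty r^2dr\left[\frac{2h_\Pi'^2+h_\Sigma'^2}{m}+\frac{4(h_\Sigma-h_\Pi)^2}{mr^2}+2V_\Pi h_\Pi^2+V_\Sigma h_\Sigma^2\right]. \tag{B1}
$$

Replacing $h_\Pi$ and $h_\Sigma$ by their absolute values preserves the norm and $|R_H|$, and does not raise the energy. We may thus take both to be non–negative.

In the Euler–Lagrange equation for $R$ the centrifugal terms cancel:

$$
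(rR)''=\frac{mr}3\left[2(V_\Pi-E)h_\Pi+(V_\Sigma-E)h_\Sigma\right]. \tag{B2}
$$

Because $h_\Pi,h_\Sigma\ge0$, on any interval $(0,r_1]$ there is a constant $C$ such that $|(rR)''|\le CR$. If $R(0)=0$, then $rR$ and its derivative vanish at the origin, so

$$
0\le R(r)=\frac1r\int_0^r dx\,(r-x)\,(xR)''\le C\int_0^r dx\,R(x).
$$

Gronwall's inequality gives $R=0$ on $[0,r_1]$. Since $r_1$ is arbitrary, $h_\Pi=h_\Sigma=0$ everywhere, contradicting the normalization. This proves Eq. 9.

## C Appendix: Widths and Cross–Section

With our normalization, the real photon width is

$$
\Gamma=\frac1{16\pi(2J+1)}\sum_{\rm pol}|T|^2=\frac{2\pi\alpha^2e_Q^4}{(2J+1)\,m^2}\sum_{J_z}|\mathcal A|^2 . \tag{C1}
$$

For $J=0$ the leading term is $3\alpha^2e_Q^4|R(0)|^2/m^2$. The leptonic width of a vector state is $\alpha^2e_Q^2|R(0)|^2/m^2$ at the same order [3]. Together with Eq. 12, these give Eq. 15.

For $J=1$ we define, as is done for axial mesons,

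$$
\tilde\Gamma=\lim_{Q_1\to0}\frac{M^2}{2Q_1^2}\,\Gamma(H\to\gamma_L^*\gamma_T)=\lim_{Q_1\to0}\frac{M^2|T_{LT}|^2}{24\pi Q_1^2}. \tag{C2}
$$

In this limit $|T_{LT}|=4\pi\alpha e_Q^2Q_1|w|/m^3$, which gives Eq. 14.

For $e^+e^-\to\gamma H$, the relativistically normalized amplitude is $\sqrt{2M}\,T$, and

$$
\sigma=\frac{\alpha\,(1-M^2/s)}{12s^2}\;4M\left(|T_{TT}|^2+|T_{LT}|^2\right). \tag{C3}
$$

Here $\kappa=(s-M^2)/2M$, so Eq. 13 gives

$$
|T_{LT}|=\frac{32\pi\alpha e_Q^2\sqrt s\,|w|}{M(s-M^2)},\qquad |T_{TT}|=\frac{\sqrt s}M\,|T_{LT}|.
$$

Transverse and longitudinal virtual photons carry the angular weights $(1+\cos^2\theta)/2$ and $\sin^2\theta$. Eliminating $|w|^2$ with Eq. 14 gives Eq. 18.

## References

1. P.R. Page, *Two Photon Couplings of Hybrid Mesons*, hep-ph/9607475.
2. I.V. Anikin, B. Pire, L. Szymanowski, O.V. Teryaev, S. Wallon, hep-ph/0601176; hep-ph/0401130.
3. G.T. Bodwin, E. Braaten, G.P. Lepage, hep-ph/9407339.
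4. G.T. Bodwin, A. Petrelli, hep-ph/0205210.
5. N. Brambilla, E. Mereghetti, A. Vairo, hep-ph/0604190.
6. H. Khan, P. Hoodbhoy, Phys. Rev. D53 (1996) 2534.
7. M. Berwein, N. Brambilla, J. Tarrús Castellà, A. Vairo, arXiv:1510.04299.
8. R. Oncala, J. Soto, arXiv:1702.03900.
9. C. Schlosser, M. Wagner, arXiv:2501.08844.
10. V. de Jonge, P. Pütz, A. Vairo, M. Wagner, arXiv:2609.00266.
11. N. Brambilla, D. Eiras, A. Pineda, J. Soto, A. Vairo, hep-ph/0208019.
12. T. Burch, K. Orginos, D. Toussaint, Phys. Rev. D64 (2001) 074505; T. Burch, D. Toussaint, Phys. Rev. D68 (2003) 094504.
13. C.A. Meyer, E.S. Swanson, arXiv:1502.07276.
14. M. Gremm, A. Kapustin, Phys. Lett. B407 (1997) 323.
15. G.A. Schuler, F.A. Berends, R. van Gulik, Nucl. Phys. B523 (1998) 423.
16. Y. Chen, W.-F. Chiu, M. Gong, L.-C. Gui, Z. Liu, Chin. Phys. C40 (2016) 081002.
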